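\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Grp}{\mathcal{G}}
\newcommand{\Rf}{\mathsf{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Tripling the equatorial disc in the $3$-ball by Dirichlet's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kapouleas and Wiygul that the unit three-ball contains embedded free boundary minimal surfaces with connected boundary, genus $m-1$, and antiprismatic symmetry, which converge to three copies of the equatorial disc as $m\to\infty$. We minimize the Dirichlet integral among maps of a rectangle and maximize the minimum over the aspect ratio. The proof works for every $m\geq2$ and needs only textbook linear elliptic theory.
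\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The general framework}

A free boundary minimal surface in the closed unit ball $\B^3\subset\R^3$ is a minimal surface whose boundary lies on $\partial\B^3$ and which is orthogonal to $\partial\B^3$ there. Problems of this kind were studied by Courant \cite{courant} through the Dirichlet integral, but for a long time the equatorial disc $\B^2$ and the critical catenoid were the only embedded examples known in the ball. This changed after Fraser and Schoen \cite{FS} related such surfaces to extremal Steklov eigenvalues. Further examples were then found by gluing, as in Folha--Pacard--Zolotareva \cite{FPZ}, and by equivariant min-max, as in Ketover \cite{ketover}.

The first examples with connected boundary and positive genus are due to Kapouleas and Wiygul \cite{KW}. They join three parallel discs by $2m$ half-catenoidal bridges and, for large $m$, correct the result to a minimal surface. This requires a family of approximate solutions, a weighted linear theory modulo obstructions, and a balancing argument. Carlotto, Schulz, and Wiygul \cite{CSW} modified the construction and extended it to any number of discs.

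Carlotto, Franz, and Schulz \cite{CFS} obtained connected boundary and every genus from a dihedrally symmetric sweepout by tripled discs. (On adding reflections, see \cite{KS} and the references there.) Their proof rests on the regularity theory and genus bounds of equivariant min-max, the catenoid estimate, and Simon's lifting lemma. Karpukhin, Kusner, McGrath, and Stern \cite{KKMS} later realized all orientable topological types by eigenvalue optimization. Those surfaces have area below $2\pi$, so they are not triplings.

In this article we obtain triplings from the direct method and the maximization of a function of one real variable. No gluing, min-max theory, or existence theory for extremal metrics is used.

\subsection*{Brief discussion of the results}

Let $\Grp[m]<O(3)$ be the group used in \cite{KW}. It is generated by the reflection in the plane $\{y=0\}$ and the half-turn about the horizontal line through the origin at angle $\frac{\pi}{2m}$ to the $x$-axis.

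\begin{theorem}[Main Theorem]
\label{mainIntro}
For every $m\geq2$ there is a compact, embedded, two-sided free boundary minimal surface $\Sigma_m\subset\B^3$ of genus $m-1$, with connected boundary, which $\Grp[m]$ preserves. As $m\to\infty$, the surfaces $\Sigma_m$ converge as varifolds to $\B^2$ with multiplicity three, and the length of $\partial\Sigma_m$ converges to $6\pi$.
\end{theorem}

In \cite{KW} the surfaces are perturbations of three discs joined by half catenoids because they are built that way. We recover this description after the construction, in Theorem \ref{shape}. For large $m$ the surface $\Sigma_m$ is $C^1$ close, at every scale, to an explicit configuration of this kind with bridges at the $2m$\textsuperscript{th} roots of unity. We also find the size of the bridges and show that the convergence is smooth away from the equator.

\begin{remark}
We do not claim that $\Sigma_m$ coincides with the surface of \cite{KW} or of \cite{CFS}. Nor do we reproduce the weighted H\"older bound of \cite{KW} for the graph function over their particular initial surfaces. That bound belongs to the gluing scheme, and Theorem \ref{shape} takes its place.
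\end{remark}

\subsection*{Outline of the approach}

A fundamental domain of the desired surface is a quadrilateral whose sides lie on a line, two planes, and the sphere. Let $d(T)$ be the least Dirichlet integral of a map of a $T\times1$ rectangle with these boundary conditions. The function $d$ tends to its infimum at both ends of $(0,\infty)$, so it has a maximum, and there a minimizer is conformal. The topology is built into the domain, embeddedness follows from the nodal sets of linear functions, and the limit $m\to\infty$ is determined by $\max d$.

Several of the ideas have precedents. Assembling a surface from reflected quadrilaterals follows Schwarz and Lawson \cite{lawson}. Maximizing the energy of a harmonic map over conformal classes is what happens in eigenvalue optimization \cite{FS,KKMS}. The closest method we know is that of Choe, Fraser, and Schoen \cite{ChFS}. They prescribe the symmetry type of each coordinate and find free boundary minimal surfaces in rectangular boxes as critical points of an energy on moduli space.

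Our comparison maps resemble the sweepout of \cite{CFS}. The convexity of the Dirichlet integral in the squares of the components is classical \cite[Theorem 7.8]{LL}; compare the uniqueness theorem of Sandier and Shafrir \cite{SS}. The regularity of our minimizers is an instance of known theory (see \cite{DR}), but positivity allows a proof in a few lines. The nodal arguments descend from Rad\'o and Courant. They are close to the proof of star-shapedness in \cite{FS} and to the analysis on fundamental domains by Kusner and McGrath \cite{KM}.

\subsection*{Organization of the presentation}

Section \ref{S:n} sets up notation. In Section \ref{S:min} we minimize for a fixed rectangle, and in Section \ref{S:conf} we choose the rectangle. Embeddedness is proved in Section \ref{S:emb} and the main theorem in Section \ref{S:main}. Section \ref{S:shape}, on which nothing else depends, describes the shape of $\Sigma_m$ for large $m$.

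\section{Notation and conventions}
\label{S:n}

We identify $\R^3$ with $\C\times\R$ and write $x+iy=re^{i\theta}$ and $\ee(\theta):=(\cos\theta,\sin\theta,0)$. The letters $x,y,z,r$ also denote the compositions of these coordinates with the map $X$ under discussion. Constants $C$ are absolute, and $\partial_\nu$ is the outward normal derivative.

Fix $m\geq2$ and set
\[
\kappa:=\frac{\pi}{2m},\qquad \ell:=\R\,\ee(\kappa),\qquad
W:=\B^3\cap\{0\leq\theta\leq2\kappa,\ z\geq0\}.
\]
The vertical faces of $W$ lie in the planes $\Pi_0\ni\ee(0)$ and $\Pi_1\ni\ee(2\kappa)$, and have inward normals $n_0:=\ee(\frac\pi2)$ and $n_1:=\ee(2\kappa-\frac\pi2)$. Let $\Rf_0,\Rf_1$ be the reflections in these planes and $\Rf_\ell$ the half-turn about $\ell$, so that $\Rf_1=\Rf_\ell\Rf_0\Rf_\ell$. Then $\Grp:=\Grp[m]=\langle\Rf_0,\Rf_\ell\rangle$ is abstractly dihedral of order $4m$. The subgroup preserving $z$ is the reflection group $\Grp^+:=\langle\Rf_0,\Rf_1\rangle$, of order $2m$.

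Besides the basic properties of harmonic functions we use the following form of the De Giorgi--Nash--Moser and Schauder theorems \cite[Chapters 6 and 8]{GT}. Let $q$ be a function on a half-disc, bounded between two positive constants, and let $v\in H^1$ be a weak solution of $\dive(q\nabla v)=0$ with the Neumann condition on the diameter. Then, locally and up to the diameter, $v$ is H\"older continuous, satisfies Harnack's inequality if $v\geq0$, and is $C^{j+1,\gamma}$ if $q$ is $C^{j,\gamma}$ (where $j\geq0$ and $0<\gamma<1$), with the usual estimates.

\section{The minimizing maps}
\label{S:min}

\subsection*{The domains}

For $T>0$ let $Q:=[0,T]\times[0,1]$, with coordinate $\zeta=s+it$ and vertices
\[
O:=(0,0),\qquad P:=(T,0),\qquad B:=(T,1),\qquad A:=(0,1).
\]
Take a copy $gQ$ of $Q$, called a \emph{tile}, for each $g\in\Grp$. Glue $gQ$ to $g\Rf_\ell Q$ along $OA$, to $g\Rf_0Q$ along $OP$, and to $g\Rf_1Q$ along $PB$. The result is a compact surface $M$ on which $\Grp$ acts, and $\partial M$ consists of the copies of $AB$.

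The flat conformal structure extends over the cone points $O$ and $P$ through the coordinates
\begin{equation}
\label{w}
w=\zeta^{1/m}\ \text{ near }O,\qquad w=(T-\bar\zeta)^{2/m}\ \text{ near }P,
\end{equation}
continued by reflection. In both cases the stabilizer of the vertex acts on $w$ as it does on $x+iy$.

\begin{prop}[Topology of the domains]
\label{top}
The surface $M$ is connected and orientable, has genus $m-1$, and has connected boundary.
\end{prop}

\begin{proof}
Since $\Rf_\ell$ and $\Rf_1$ generate $\Grp$, both $\partial M$ and $M$ are connected. The homomorphism $\Grp\to\{\pm1\}$ sending $\Rf_0,\Rf_1,\Rf_\ell$ to $-1$ orients the tiles coherently. There are $4m$ tiles and $10m$ edges, and the orbits of $O,P,A,B$ have $1,2,2m,2m$ points. Hence the Euler characteristic is $3-2m$.
\end{proof}

\subsection*{Existence and regularity}

\begin{defn}
A map $X\in H^1(Q;\R^3)$ is \emph{admissible} if its traces satisfy
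\[
X(OA)\subset\ell,\qquad X(OP)\subset\Pi_0,\qquad X(PB)\subset\Pi_1,\qquad \abs{X}\geq1\text{ on }AB.
\]
Let $d(T)$ be the infimum of $D(X):=\int_Q\abs{\nabla X}^2$ over admissible maps. A \emph{minimizer} is an admissible map with values in $W$ and with $D(X)=d(T)$.
\end{defn}

The first three conditions say exactly that $X$ extends to a $\Grp$-equivariant map in $H^1(M;\R^3)$, which we also call $X$.

\begin{prop}[Existence and regularity of minimizers]
\label{reg}
For every $T>0$ there is a minimizer. Every minimizer is smooth and harmonic on $M$, has $\abs{X}<1$ off $\partial M$, and satisfies
\begin{equation}
\label{robin}
\partial_\nu X=\lambda X\ \text{ on }\partial M,\qquad\text{for some function }\lambda>0.
\end{equation}
\end{prop}

\begin{proof}
The map $t\,\ee(\kappa+\kappa s/T)$ is admissible. The folding
\[
(r,\theta,z)\mapsto\big(r,\ \min\{\dist(\theta,\pi\Z),2\kappa\},\ \abs{z}\big),
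\]
followed by the radial retraction onto $\B^3$, is a $1$-Lipschitz map $\R^3\to W$ which preserves admissibility. So there is a minimizing sequence with values in $W$, and a weak subsequential limit is a minimizer.

Let $X$ be a minimizer. Then
\begin{equation}
\label{var}
\int_M\nabla X\cdot\nabla V\geq0\quad\text{for all }V\in H^1(M;\R^3)\text{ with }V\cdot X\geq0\text{ on }\partial M.
\end{equation}
Indeed, replacing $V$ by the average of $g^{-1}V\circ g$ over $\Grp$ preserves both the integral and the hypothesis, and then $X+\epsilon V$ is admissible for $\epsilon>0$. In particular $X$ is harmonic in the interior of $M$.

For boundary regularity we work in the flat rectangle
\[
U:=(-T,2T)\times(0,1]\subset\Rf_\ell Q\cup Q\cup\Rf_1Q,
\]
which $X$ maps into $\{0\leq\theta\leq4\kappa\}$. Thus $u:=X\cdot\ee(2\kappa)\geq0$ on $U$. If $u$ vanished identically, we would have $X=0$ on $OA$ and $\abs{X}=1$ on $AB$. Almost every small quarter circle of radius $\rho$ about $A$ would then contribute at least $2/(\pi\rho)$ to $D(X)$, making it infinite. Now take $V=\phi\,\ee(2\kappa)$ in \eqref{var}, with $0\leq\phi\in C^\infty_c(U)$. This shows that the even extension of $u$ across $\{t=1\}$ is superharmonic. Hence $u$ is locally bounded below on $U$ by positive constants.

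For $e\in\R^3$ and $v:=X\cdot e$, the choice $V=\pm\phi\,(ue-v\,\ee(2\kappa))$ gives $\int(u\nabla v-v\nabla u)\cdot\nabla\phi=0$. So $\Xi:=X/u$ is a weak solution of
\[
\dive(u^2\nabla\Xi)=0\ \text{ in }U,\qquad\partial_\nu\Xi=0\ \text{ on }\{t=1\},
\]
and is H\"older continuous. If $\Xi$ is locally $C^{j,\gamma}$ on $U$, then so is $u$, which is harmonic with boundary values $1/\abs{\Xi}$. In turn $\Xi$ is locally $C^{j+1,\gamma}$. Hence $X=u\Xi$ is smooth.

Now \eqref{var} gives $\partial_\nu X=\lambda X$. The function $\abs{X}^2$ is subharmonic, equals $1$ on $\partial M$, and vanishes at $O$ because $\ell\cap\Pi_0=\{0\}$. The maximum principle and Hopf's lemma give $\abs{X}<1$ inside and $\lambda>0$.
\end{proof}

\section{The choice of conformal structure}
\label{S:conf}

\subsection*{Energy estimates}

The function
\begin{equation}
\label{f}
f(\zeta):=\tanh\frac{\pi\zeta}{4}
\end{equation}
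maps the half-strip $(0,\infty)\times(0,1)$ conformally onto the first quadrant of the unit disc. It takes the bottom side to $[0,1)$, the left side to $[0,i]$, and the top side to the unit circle. So, for $j=1,2$, the power $f^{j/m}$ is a conformal map onto a unit sector of angle $j\kappa$, and its Dirichlet integral is $j\kappa$.

\begin{lemma}[Upper bounds]
\label{upper}
We have $d(T)\leq3\kappa+C\kappa^2$ for all $T$. For fixed $m$ we have $\limsup d(T)\leq\kappa$ both as $T\to\infty$ and as $T\to0$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $T\geq\frac12$ set
\[
F_j(s,t):=\exp\Big(\frac jm\,\chi(s/T)\log f(s+it)\Big)\in\C\subset\R^3.
\]
Then $\abs{F_j}\leq1$, with equality on $\{t=1\}$, and $F_j=1$ for $s\geq T/2$. Since $\log f$ and its derivative are $O(e^{-\pi s/2})$ for $s\geq\frac18$, the Dirichlet integral of $F_j$ is at most $j\kappa+C\kappa^2e^{-T/2}$.

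Use $F_1$ on the left half of $Q$. Using $F_2(T-s,t)$ on the right half gives an admissible map with $D\leq3\kappa+C\kappa^2$. Alternatively, on the right half run at constant speed in $s$ along the meridian from $(1,0,0)$ to $(0,0,1)$. This costs $\pi^2/(2T)$ and proves the claim for $T\to\infty$.

For $T<\frac12$, rescale $Q$ to $[0,1]\times[0,H]$ with $H=1/T$. On $\{t\leq1\}$ use the first of the two maps above, for the unit square. Its values on $\{t=1\}$ are $e^{i\kappa\vartheta(s)}$, where $\vartheta$ is smooth and independent of $m$, with $\vartheta(0)=1$ and $\vartheta(1)=2$. On $\{1\leq t\leq2\}$ interpolate the phase linearly from $\kappa\vartheta(s)$ to $\kappa(1+s)$, at a cost of at most $C\kappa^2$. On $\{t\geq2\}$ use $e^{\kappa(t-2)+i\kappa(1+s)}$. After multiplication by $\rho:=e^{-\kappa(H-2)}$ the whole map is admissible, so
\[
d(T)\leq\rho^2(3\kappa+C\kappa^2)+(1-\rho^2)\kappa.\qedhere
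\]
\end{proof}

\begin{lemma}[Lower bounds]
\label{lower}
We have $d(T)\geq\kappa$ for all $T$, and $d(1)\geq3\kappa-C\kappa^{3/2}$.
\end{lemma}

\begin{proof}
Suppose a continuous map $Y$ from a polygon to the sector $\{0\leq\arg\leq\beta\}\subset\C$, with $\beta\leq\frac\pi2$, is locally Lipschitz in the interior. Suppose the boundary of the polygon splits into three arcs, which $Y$ sends into the two bounding rays and into $\{\abs{Y}\geq\rho\}$ respectively. Then $Y$ covers the open sector of radius $\rho$, by winding number. Since $\abs{\nabla Y}^2\geq2\abs{\det\nabla Y}$, we get
\begin{equation}
\label{sector}
\int\abs{\nabla Y}^2\geq\beta\rho^2.
\end{equation}
Each $Y$ below is a minimizer $X$ followed by a $1$-Lipschitz map, so $\abs{\nabla Y}\leq\abs{\nabla X}$.

Let $\psi$ be the angle between $X$ and $\ee(\kappa)$. Where $X\neq0$, it vanishes on $OA$ and is at least $\kappa$ on $OP\cup PB$. Applying \eqref{sector} to $Y=\abs{X}e^{i\min\{\psi,\kappa\}}$ on $Q$ gives $d(T)\geq\kappa$.

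For the second claim let $T=1$; we may assume $\kappa$ is small. For $0<\sigma<1$ let $\Gamma_\sigma$ be the union of the three segments from $(\sigma,0)$ to $(0,\sigma)$, $(\sigma,1)$, and $(1,1-\sigma)$. The mean over $\sigma$ of the length of $X|_{\Gamma_\sigma}$ is at most $C\int_Q\abs{\nabla X}\leq C\sqrt\kappa$. Fix $\sigma$ for which the length obeys this bound. As $\Gamma_\sigma$ is connected and contains a point with $z=0$ and a point with $\abs{X}=1$, we have $r\geq1-C\sqrt\kappa$ on $\Gamma_\sigma$. Apply \eqref{sector} to $re^{i\min\{\theta,\kappa\}}$ on the triangle that $\Gamma_\sigma$ cuts off at $O$, with $\beta=\kappa$. Apply it to $re^{i\theta}$ on the triangle cut off at $P$, with $\beta=2\kappa$. Adding the two inequalities proves the claim.
\end{proof}

\subsection*{Conformality}

\begin{prop}[A conformal minimizer]
\label{conf}
The function $d$ attains its maximum at some $T\in(0,\infty)$, and
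\begin{equation}
\label{dmax}
3\kappa-C\kappa^{3/2}\leq d(T)\leq3\kappa+C\kappa^2.
\end{equation}
For this $T$ there is a minimizer with $\abs{X_s}=\abs{X_t}$ and $X_s\cdot X_t=0$.
\end{prop}

\begin{proof}
Write $D=a+b$, where $a(X):=\int_Q\abs{X_s}^2$ and $b(X):=\int_Q\abs{X_t}^2$. Stretching $Q$ horizontally by a factor $\mu$ changes the Dirichlet integral to $a/\mu+\mu b$. So $d$ is continuous, and Lemmas \ref{upper} and \ref{lower} give a maximum point $T$ and the bounds \eqref{dmax}.

Let $X^\mu$ be a minimizer for $\mu T$, pulled back to $Q$. Then
\[
a(X^\mu)/\mu+\mu\,b(X^\mu)=d(\mu T)\leq d(T)\leq a(X^\mu)+b(X^\mu),
\]
so $(\mu-1)\big(a(X^\mu)-\mu\,b(X^\mu)\big)\geq0$. As $\mu\to1$ we have $D(X^\mu)\to d(T)$. A subsequence therefore converges weakly to a minimizer, and it converges strongly because the energies converge. Letting $\mu\to1$ from each side, we find minimizers $X^\pm$ with $a(X^-)\leq\frac12d(T)\leq a(X^+)$.

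Choose $\sigma\in[0,1]$ with $(1-\sigma)a(X^-)+\sigma a(X^+)=\frac12d(T)$. The same equation then holds for $b$. Define $X$ by its Cartesian components
\[
X_i:=\sqrt{(1-\sigma)(X^-_i)^2+\sigma(X_i^+)^2}.
\]
Within the first octant the sets $\ell$, $\Pi_0$, $\Pi_1$, $\partial\B^3$, and $W$ are convex in the variables $(x^2,y^2,z^2)$. Hence $X$ is admissible and has values in $W$. By the Cauchy--Schwarz inequality,
\[
\abs{\partial X_i}^2\leq(1-\sigma)\abs{\partial X_i^-}^2+\sigma\abs{\partial X_i^+}^2
\qquad\text{for }\partial=\partial_s,\partial_t.
\]
So $a(X)$ and $b(X)$ are both at most $\frac12d(T)$. Since their sum is at least $d(T)$, the map $X$ is a minimizer and $a(X)=b(X)$.

The function $\Phi:=\abs{X_s}^2-\abs{X_t}^2-2iX_s\cdot X_t$ is holomorphic and integrable in $Q$. It is real on each open side. Indeed, by equivariance and \eqref{robin}, one of $X_s,X_t$ is tangent and the other normal to the line, plane, or sphere containing the image of that side. By Schwarz reflection, $\Phi$ extends to a doubly periodic function which is holomorphic off the lattice of vertices and even about each vertex. Integrability allows at most simple poles, and evenness excludes them. So $\Phi$ is a real constant. Its integral over $Q$ is $a(X)-b(X)=0$.
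\end{proof}

From now on $T$ and $X$ are as in Proposition \ref{conf}. Being conformal, $X$ is an immersion wherever $dX\neq0$.

\section{Embeddedness}
\label{S:emb}

\subsection*{The sides of the rectangle}

\begin{lemma}[Behavior along the sides]
\label{sides}
\leavevmode
\begin{enumerate}[(i)]
\item The zero sets in $Q$ of the nonnegative functions $X\cdot n_0$, $X\cdot n_1$, and $z$ are $OP$, $PB\cup\{O\}$, and $OA$ respectively.
\item On the open sides $OP$ and $PB$, the vector $\partial_\nu X$ is a negative multiple of $n_0$ and of $n_1$ respectively.
\item The map $X:M\to\R^3$ is an immersion at every point of $\partial Q$, and $X(Q)$ spans $\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each function in (i) vanishes on the stated set and, by equivariance, is nonnegative on a neighborhood in $M$ of every other point of $Q$. Unless it vanishes identically, it is positive at those points. This follows from the strong maximum principle, and on $AB$ from Hopf's lemma and \eqref{robin}. The first two functions are positive at $A$, since $X(A)=\ee(\kappa)$. This proves (i) for them, and (ii) follows from Hopf's lemma and symmetry.

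Since $x(O)=x(P)=0$, there is a point of the open side $OP$ where $x_s=0$. There $y_s=0$ too, so $\abs{z_s}=\abs{X_s}=\abs{X_t}>0$ by (ii). Hence $z\not\equiv0$, which completes (i).

We have $dX\neq0$ on $AB$ by \eqref{robin}, and on the other three open sides by (i) and Hopf's lemma. Near $O$ and $P$, the map $X$ takes each sector $\{2j\kappa\leq\arg w\leq2(j+1)\kappa\}$ of the coordinate \eqref{w} into the wedge with the same range of $\theta$. So $y\geq0$ on $\{\operatorname{Im}w\geq0\}$, and Hopf's lemma gives $dy\neq0$ at $w=0$. Finally, a vector orthogonal to $X(Q)$ is vertical by (ii), and so it is zero by (i).
\end{proof}

\subsection*{Nodal domains}

Let $e\in\R^3\setminus\{0\}$ and $v:=X\cdot e$, regarded as a function on $Q$. We give the sides $OA$, $OP$, $PB$ the signs of
\[
e\cdot\ee(\kappa),\qquad -e\cdot n_0,\qquad -e\cdot n_1
\]
respectively. These are the signs of $v$ on the open side $OA$ and of $\partial_\nu v$ on the other two. A side may have sign zero, and $AB$ is given no sign.

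\begin{lemma}[Nodal domains]
\label{nodal}
If $v$ changes sign on $Q$, then each component of $\{v>0\}$ meets a positive side and each component of $\{v<0\}$ meets a negative side.
\end{lemma}

\begin{proof}
Let $\phi$ be a Lipschitz function on $Q\subset M$ which vanishes on $OA$. Since $\partial_\nu z=0$ on $OP\cup PB$, for $\delta>0$ we have
\[
\int_{AB}\frac{\lambda z\,\phi^2}{z+\delta}=\int_Q\nabla z\cdot\nabla\frac{\phi^2}{z+\delta}\leq\int_Q\abs{\nabla\phi}^2.
\]
Letting $\delta\to0$ gives $I(\phi):=\int_Q\abs{\nabla\phi}^2-\int_{AB}\lambda\phi^2\geq0$.

Suppose a component $\Omega$ of $\{v>0\}$ meets no positive side. Let $\phi$ equal $v$ on $\Omega$ and $0$ elsewhere. Then $\phi=0$ on $OA$ and $\phi\,\partial_\nu v\leq0$ on $OP\cup PB$, so
\[
\int_Q\abs{\nabla\phi}^2=\int_{\partial Q}\phi\,\partial_\nu v\leq\int_{AB}\lambda\phi^2.
\]
Thus $\phi$ minimizes $I$ and is harmonic inside $Q$. By the maximum principle it is positive there, although $v$ changes sign. This contradiction proves the first claim. For the second, replace $e$ by $-e$.
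\end{proof}

These components are relatively open in $Q$. So their interiors are connected, and the sides in the lemma can be reached, away from the vertices, by paths which lie in the interior of $Q$ except for their endpoints.

\begin{prop}[Embeddedness]
\label{emb}
The map $X:M\to\B^3$ is an embedding.
\end{prop}

\begin{proof}
\emph{Step 1: $X/\abs{X}$ is a local diffeomorphism in the interior of $Q$.}
Otherwise some $e\neq0$ is orthogonal to $X$, $X_s$, and $X_t$ at an interior point $p$. The harmonic function $v=X\cdot e\not\equiv0$ then vanishes to at least second order at $p$. So it has at least four nodal sectors at $p$, with alternating signs. Only three sides carry a sign, so after possibly replacing $e$ by $-e$ at most one side is positive.

By Lemma \ref{nodal} we can join two positive sectors to that side within $\{v>0\}$. This yields a Jordan curve which passes through $p$ along these two sectors and otherwise lies in the union of the open positive side and the interior of $\{v>0\}$. Near $p$ the curve encloses a negative sector. That sector cannot be joined to a negative side within $\{v<0\}$, contradicting Lemma \ref{nodal}.

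Together with Lemma \ref{sides}, this shows that $X$ is an immersion of $M$.

\emph{Step 2: $X$ is injective on each open side.}
The side $OA$ is immersed in a line, so the claim holds there. By Lemma \ref{sides}(i), $x>0$ on $Q\setminus(PB\cup\{O\})$. For $c>0$ and $v=z-cx$, the side $OA$ is negative, $PB$ is positive, and $OP$ has sign zero.

Suppose that $p$ lies to the left of $q$, both on the open side $OP$ or both on $AB$, and that $v(p)>0>v(q)$. Lemma \ref{nodal} gives a path in $\{v>0\}$ from $p$ to $PB$ and a path in $\{v<0\}$ from $q$ to $OA$. These would have to cross, which is impossible. So $z/x$ is nondecreasing in $s$ on both sides. If it were equal to $c$ on an interval, then $v$ and $\partial_\nu v$ would vanish there, forcing $v\equiv0$. Hence $z/x$ is strictly increasing on both sides.

For $v=z-c\,X\cdot\ee(2\kappa)$, the side $OA$ is negative, $OP$ is positive, and $PB$ has sign zero. The same argument shows that $z/r$ increases strictly along the open side $PB$, from $B$ to $P$.

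\emph{Step 3: $X$ is injective in the interior of $Q$.}
By Step 1, $(y/x,z/x)$ is a local diffeomorphism there. So an interior level set $\{z/x=c\}$ is a properly embedded $1$-manifold, and $y/x$ is strictly monotone along each of its components. It suffices to show that there is only one component.

Let $v=z-cx$. The set $\{v<0\}$ is connected, because it contains the open side $OA$ and each of its components meets that side. The set $\{v>0\}$ is connected too: each of its components meets the open side $PB$, and by Step 2 its intersection with that side is an interval. So the level set has only two complementary components in the open rectangle. A level set with two or more components would have at least three.

\emph{Step 4: $X$ is injective on $M$.}
By Lemma \ref{sides}(i), and since $\abs{X}=1$ only on $AB$, the point $X(p)$ determines which sides of $Q$ contain $p\in Q$. So $X$ is injective on $Q$.

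Suppose $X(gp)=X(q)$ with $p,q\in Q$ and $g\in\Grp$. If $g\notin\Grp^+$, then $g$ reverses $z$, so $z(p)=0$ and $p\in OA$. In this case we may replace $g$ by $g\Rf_\ell$. So assume $g\in\Grp^+$. As $W$ lies in a closed chamber of this reflection group, $X(p)=X(q)$, and $g$ is a product of those $\Rf_i$ which fix $X(p)$. Hence $p=q$. By Lemma \ref{sides}(i) those $\Rf_i$ also fix $p\in M$, so $gp=q$.
\end{proof}

\section{The main theorem}
\label{S:main}

\begin{theorem}[Main Theorem]
\label{main}
For every $m\geq2$ the image $\Sigma_m:=X(M)$ is a compact, embedded, two-sided, $\Grp[m]$-invariant free boundary minimal surface in $\B^3$, with connected boundary and genus $m-1$. It lies in the slab $\{\abs{z}\leq C/m\}$, and
\[
\operatorname{length}(\partial\Sigma_m)=2\operatorname{area}(\Sigma_m)=6\pi+O(m^{-1/2}).
\]
As $m\to\infty$, the surfaces $\Sigma_m$ converge as varifolds in $\R^3$ to $\B^2$ with multiplicity three.
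\end{theorem}

\begin{proof}
By Propositions \ref{reg}, \ref{conf}, and \ref{emb}, the map $X$ is an equivariant conformal harmonic embedding whose outward conormal is the position vector. With Proposition \ref{top} this proves the first sentence. By conformality and \eqref{robin},
\[
\operatorname{length}(\partial\Sigma_m)=\int_{\partial M}X\cdot\partial_\nu X=\int_M\abs{\nabla X}^2=2\operatorname{area}(\Sigma_m).
\]
The common value is $4m\,d(T)$, which is $6\pi+O(m^{-1/2})$ by \eqref{dmax}.

The arc $X(AB)$ has length $d(T)\leq C/m$ and starts on the equator. So $\abs{z}\leq C/m$ on $\partial\Sigma_m$, and on $\Sigma_m$ by the maximum principle. Consequently $\int_{\Sigma_m}\abs{\nabla z}^2=\int_{\partial\Sigma_m}z^2\to0$. Every subsequential varifold limit therefore has horizontal tangent planes, and its weight $\mu$ is a measure on $\B^2$ of mass $3\pi$.

For every smooth vector field $V$ vanishing on $\partial\B^3$ we have $\int_{\Sigma_m}\dive_{\Sigma_m}V=0$, and hence $\int\dive_{\R^2}V\,d\mu=0$. Taking $V$ compactly supported in the open ball shows that $\mu$ is a constant multiple of Lebesgue measure on the open disc. For $V(p)=(1-\abs{p}^2)p$, the divergence is $2-4r^2$, which has mean zero on the disc and equals $-2$ on $\partial\B^2$. So $\mu(\partial\B^2)=0$, and the constant is $3$.
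\end{proof}

This completes the proof of Theorem \ref{mainIntro}.

\section{The discs and the bridges}
\label{S:shape}

\subsection*{The model}

In this section $m\to\infty$ and $k:=\pi/2$. With $f$ as in \eqref{f}, define
\[
\tau:=\frac{4\sqrt2}{m}e^{-kT/2},\qquad
\Xhat(\zeta):=\Big(f(\zeta)^{1/m}f(T-\bar\zeta)^{2/m},\ k\tau s\Big)\in\C\times\R,
\]
\[
\omega(s):=\frac2me^{-ks}+\frac4me^{k(s-T)}=\tau\cosh k(s-s_0),\qquad\text{where }s_0:=\frac T2-\frac{\log2}{2k}.
\]
Near the left and right ends of a long rectangle, $\Xhat$ approximately parametrizes horizontal unit sectors of angles $\kappa$ and $2\kappa$. Since $\log f=-2e^{-k\zeta}+O(e^{-3ks})$ for large $s$, we have
\begin{equation}
\label{cat}
\nabla\Xhat=\nabla\big(1-\omega(s)\cos kt,\ \omega(s)\sin kt,\ k\tau s\big)+o(\omega)
\qquad\text{as }\min\{s,T-s\}\to\infty.
\end{equation}
The map on the right parametrizes a quarter of a catenoid of waist radius $\tau$ with vertical axis through $(1,0,0)$. So the orbit of the model under $\Grp$ describes three horizontal discs and $2m$ half-catenoidal bridges, which join the middle disc alternately to the top and bottom discs.

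\subsection*{Comparison with the model}

\begin{theorem}[Shape of the surfaces]
\label{shape}
As $m\to\infty$ the following hold.
\begin{enumerate}[(i)]
\item $\abs{\nabla X-\nabla\Xhat}=o(\abs{\nabla\Xhat})$ uniformly on $Q\setminus\{O,P\}$.
\item $\abs{\nabla z}\leq C\tau$ on $Q$, and $h:=\max_Qz=(1+o(1))\,m\tau/2$.
\item $T=m/\pi+O(1)$, and so $C^{-1}\leq me^{m/4}\tau\leq C$.
\item On compact subsets of the open ball, $\Sigma_m$ converges smoothly to $\B^2$ with three sheets.
\end{enumerate}
\end{theorem}

\begin{proof}
We pass to subsequences without comment, since all limits will be identified. Conformality gives $\abs{\nabla x}\leq\abs{\nabla y}+\abs{\nabla z}$ everywhere and $\lambda=\abs{X_s}$ on $AB$.

\emph{Step 1: uniform estimates.}
On $U$ we have $x,y\geq0$ and $y,\abs{z}\leq C\kappa$, and on its top edge $x=\sqrt{1-y^2-z^2}\geq\frac12$. Let $\delta:=\min\{1,T\}$. Comparison with harmonic measure on half-discs of radius $\delta$ gives $x\geq1/C$ within distance $\frac34\delta$ of $AB$. So the bootstrap in the proof of Proposition \ref{reg}, with $x$ in place of $u$, is uniform in $m$ at scale $\delta$. In particular $y/x$ and $z/x$, and hence $y$ and $z$, obey uniform Schauder estimates there, and $y$ obeys a uniform Harnack inequality. This gives $\lambda\leq C\kappa/\delta$ and $\abs{\lambda_s}\leq C\kappa/\delta^2$.

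Since $z=0$ on $OA$, the trace and Poincar\'e inequalities now yield
\[
0<\int_Q\abs{\nabla z}^2=\int_{AB}\lambda z^2\leq C\kappa\max\{1,T^2\}\int_Q\abs{\nabla z}^2.
\]
Hence $T\geq\sqrt m/C$, so that $\delta=1$ and $m\tau=O(\kappa^2)$.

The mean $Z(s):=\int_0^1z\,dt$ satisfies $Z(0)=0$ and
\begin{equation}
\label{flux}
Z'(s)=\int_s^T(\lambda z)(\sigma,1)\,d\sigma\in[0,C\kappa h].
\end{equation}
By reflection $z$ extends to a periodic harmonic function on $\R\times[0,1]$. Its derivative $z_t$ vanishes on the bottom and is $O(\kappa h)$ in $C^1$ on the top. So $z_t$ is $O(\kappa h)$ in $C^{0,1/2}$, and by \eqref{flux} so is its conjugate $z_s$. Since $Z$ is increasing, we obtain
\begin{equation}
\label{zest}
\|\nabla z\|_{C^{0,1/2}(Q)}\leq C\kappa h,\qquad 0\leq h-z\leq C\kappa h\,(1+T-s).
\end{equation}

\emph{Step 2: the ends.}
Away from $O$ and $P$ we have $\nabla X=O(\kappa)$, and $\nabla z=O(\kappa^2)$ by \eqref{zest}. With the estimates of Step 1 it follows that $m(x+iy-1)$ converges in $C^1_{loc}$, on $[0,\infty)\times[0,1]$ minus $O$, to a weakly conformal harmonic map.

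The imaginary part of the limit is bounded, equals $0$ on the bottom and $\frac\pi2$ on the left, and has zero normal derivative on the top. So it is $\arg f$. The real part is conjugate to it up to sign, is nonpositive, and vanishes on the top. So the limit is $\log f$. In the same way the limit at the right end is $2\log f$, in the coordinate $T-\bar\zeta$. The model has the same limits. This proves (i) at bounded distance from $OA\cup PB$, away from $O$ and $P$.

\emph{Step 3: the discs.}
Fix a small $\epsilon>0$ and let $w$ be the coordinate \eqref{w} at $O$. Since $m(w-1)\to\log\zeta$, Step 2 and equivariance give
\[
\abs{\nabla(X-(w,0))}\leq(C\epsilon+o(1))\abs{\nabla w}
\]
on the circle $\{\abs{w}=\epsilon^{1/m}\}\subset M$. The maximum principle, applied in the coordinate $w$, extends this to the enclosed disc. By its formula, $\Xhat$ obeys the same inequality on $Q\cap\{\abs{\zeta}\leq\epsilon\}$. The argument at $P$ is identical. This proves (i) along sequences tending to $O$ or $P$.

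On each of the three discs about $O$, $P$, and $\Rf_\ell P$, the harmonic map $X-(w,0)$ tends to zero on the boundary, and hence smoothly on compact subsets of $\{\abs{w}<1\}$. By Step 2 the rest of $M$ is mapped within $O(\kappa)$ of $\partial\B^3$. This proves (iv).

\emph{Step 4: the bridge.}
Let $s_m\to\infty$ with $T-s_m\to\infty$. We translate $s_m$ to $0$ and divide $X-(x(s_m,1),0,z(s_m,1))$ by $\omega(s_m)$. We may assume that $\omega(s_m+s)/\omega(s_m)\to\alpha e^{ks}+\beta e^{-ks}$, and then $\tau/\omega(s_m)\to2\sqrt{\alpha\beta}$. We find the limits of the three components in turn.

The function $Y(s):=2\int_0^1y\sin kt\,dt$ satisfies $k^2Y-Y''=2\lambda y(s,1)$, and $y(s,1)\leq CY(s)$ by Harnack's inequality. By Step 2, $Y/\omega\to1$ at $s=0$ and at $s=T$. The Dirichlet Green's function of $k^2-\partial_s^2$ on $[0,T]$ is at most $Ce^{-k\abs{s-\sigma}}$, while $\omega(\sigma)\leq e^{k\abs{s-\sigma}}\omega(s)$ and $\int_{AB}\lambda\leq C\kappa$. Hence
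\[
\sup\abs{Y/\omega-1}\leq o(1)+C\kappa\sup(Y/\omega),
\]
so $Y/\omega\to1$ uniformly. Harnack's inequality, in its boundary form near $OP$, gives $y\leq C\omega$ for $1\leq s\leq T-1$. So the rescaled $y$ converges in $C^1_{loc}$ to a harmonic function $\eta=O(e^{k\abs{s}})$ on $\R\times[0,1]$, with $\eta=0$ on the bottom and $\eta_t=0$ on the top. Separation of variables gives $\eta=(\alpha e^{ks}+\beta e^{-ks})\sin kt$.

We have $\int_{AB}\lambda=(3+o(1))\kappa$. By Step 2, long intervals at the two ends of $AB$ contribute amounts arbitrarily close in ratio to $\kappa$ and $2\kappa$. As $\abs{\lambda_s}\leq C\kappa$, it follows that $\lambda=o(\kappa)$ at bounded distance from $s_m$. With \eqref{flux} and \eqref{zest} it also follows that $Z'(s_m)=(2+o(1))\kappa h$. So the limit of $z_t/(\kappa h)$ is a bounded harmonic function with zero boundary values, and $\nabla z/(\kappa h)\to(2,0)$ locally uniformly. On $OP$ conformality gives $\abs{z_s}\leq y_t$. Hence $2\kappa h/\omega(s_m)$ has a finite limit $c\geq0$, and the rescaled $z$ converges to $cs$.

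The rescaled $x$ now has locally bounded gradient. On the top, $xx_s=-yy_s-zz_s$, so its boundary values tend to zero in $C^{1,1/2}_{loc}$. It therefore converges in $C^1_{loc}$ to a harmonic function $\xi=O(e^{k\abs{s}})$. We have $\xi_t=0$ on the bottom, while on the top $\xi=0$ and, by \eqref{robin}, $\xi_t\geq0$. Thus $\xi=-(\alpha'e^{ks}+\beta'e^{-ks})\cos kt$ with $\alpha',\beta'\geq0$. Conformality on the bottom reads
\[
k^2(\alpha'e^{ks}-\beta'e^{-ks})^2+c^2=k^2(\alpha e^{ks}+\beta e^{-ks})^2.
\]
So $\alpha'=\alpha$, $\beta'=\beta$, and $c=2k\sqrt{\alpha\beta}$. By \eqref{cat}, the gradient of the rescaled model has the same limit.

Every sequence of points of $Q\setminus\{O,P\}$ has a subsequence covered by Step 2, 3, or 4, so (i) follows. Taking $s_m=s_0$ gives $2\kappa h=(1+o(1))k\tau$. With \eqref{zest} this proves (ii).

\emph{Step 5: the length of the rectangle.}
By (i), $\lambda\leq C\omega$. The points $X(T/2,1)$ and $X(B)$ lie within $Cm\tau=O(\kappa^2)$ of $\ee(0)$ and $\ee(2\kappa)$ respectively, and $X(A)=\ee(\kappa)$. So the images of the two halves of $AB$ have lengths at least $\kappa-C\kappa^2$ and $2\kappa-C\kappa^2$. By the upper bound in \eqref{dmax}, $\int_{T/2}^T\lambda\,ds=2\kappa+O(\kappa^2)$. Integrating \eqref{flux}, and using \eqref{zest} and $\lambda\leq C\omega$, we find
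\[
h\,(1+O(\kappa))=Z(T)=\int_0^Ts\,(\lambda z)(s,1)\,ds=Th\,\big(2\kappa+O(\kappa^2)\big)+O(\kappa h).
\]
Hence $T=\frac1{2\kappa}+O(1)$, which is (iii).
\end{proof}

\begin{remark}
Item (ii) is the balancing condition of the gluing construction: the vertical flux $m\pi\tau$ through the $m$ upper waists matches the flux $2\pi h$ through the boundary of the top disc. The November 2017 arXiv version of \cite{KW} takes $\tau$ comparable to $m^{-1}e^{-m/2}$, rather than $m^{-1}e^{-m/4}$. The difference appears to come from counting $2m$ waists instead of $m$ in the estimate of the vertical force there.
\end{remark}

\end{document}
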